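\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem*{thmmain}{Main Theorem}
\newtheorem*{uproposition}{Proposition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sL}{\mathscr L}
\newcommand{\sS}{\mathscr S}
\newcommand{\sV}{\mathscr V}
\newcommand{\Obstr}{\mathfrak{Obstr}}
\newcommand{\Cloc}{C^\bullet_{loc,red}}
\newcommand{\dvol}{dVol_g}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Alt}{Alt}

\title{A Short Proof of the Index Formula for the Axial Anomaly}
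\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rabinovich proved that, in the Batalin--Vilkovisky formalism of Costello and Gwilliam, the obstruction to quantizing the axial symmetry of a massless free fermion is a local cohomology class given by the index of the Dirac operator. His proof computes the obstruction complex by means of jets, $D$-modules and sheaf cohomology. We replace that computation by a single homotopy. Exchanging two inputs of a local cochain changes its sign, but the exchange is homotopic to the identity, because two nearby points can trade places along a geodesic. Hence all terms of the obstruction with two or more inputs are exact, and the remaining term is determined by one trace. The argument gives a formula for the local counterterm and does not require an orientation.
\end{abstract}

\tableofcontents

\section{Introduction}

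\subsection{Background}
The classical massless fermion has a symmetry that acts with opposite charges on its two chiralities. Quantization can destroy this symmetry, and physicists have long identified the resulting \emph{axial anomaly} with the index of the Dirac operator; see, for example, \cite{Fuj}. Rabinovich \cite{Rab} turned this identification into a theorem in the perturbative Batalin--Vilkovisky (BV) formalism of Costello and Gwilliam \cite{Cos,CG}. There the symmetry is an action of the de Rham complex $\sL=\Omega^\bullet_M$, regarded as an abelian differential graded Lie algebra. The anomaly is the class of a cocycle $\Obstr$ in the complex $\Cloc(\sL)$ of local Chevalley--Eilenberg cochains.

The cocycle has a component $\Obstr^{(r)}$ with $r$ inputs for each $r\geq1$. The value of $\Obstr^{(1)}$ on a constant function is easy to compute. The difficulty is to show that this one number determines the class, and in particular that the components with $r\geq2$ have \emph{local} primitives.

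In \cite[\S6.1]{Rab} this is done in several stages. The local complex is identified with a derived tensor product over the sheaf of differential operators. One factor is simplified by the Poincar\'e lemma for jets, and the other by a Koszul resolution. A separate argument shows that a particular map realizes the resulting isomorphism of cohomology sheaves. Finally, softness of the sheaves is used to pass to global sections. More general forms of this cohomology computation, for theories of AKSZ type, appear in \cite{BG,BK} and \cite[Lemma 2.6]{EG}. Our purpose is to show that, for the axial symmetry, the homotopy formula for differential forms replaces all of these stages.

\subsection{Statement of the Main Results}
Let $D$ be a formally self-adjoint Dirac operator on a $\Z/2$-graded metric bundle over a closed, connected Riemannian $n$-manifold $(M,g)$. Write $\Omega^\bullet_{M,tw}$ for the forms twisted by the orientation bundle. A twisted form $\alpha$ defines a local cochain with one input,
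\begin{equation}\label{eq:Phi}
\Phi(\alpha)(\beta)=(-1)^{|\alpha|}\int\alpha\wedge\beta .
\end{equation}
We prove the following two results. They are Proposition 6.1 and Theorem 6.2 (the Main Theorem) of \cite{Rab}, with the first sharpened from a quasi-isomorphism to a homotopy equivalence.

\begin{uproposition}[Cf.\ Proposition \ref{prop:complex}]
The map $\Phi:\Omega^\bullet_{M,tw}[n-1]\to\Cloc(\sL)$ is a homotopy equivalence of complexes of sheaves.
\end{uproposition}

\begin{thmmain}[Cf.\ Theorem \ref{thm:main}]
In $H^1(\Cloc(\sL)(M))$,
\[
[\Obstr]=\left[\Phi\left((-1)^{n+1}\,2\,\frac{\ind D}{\vol(M)}\,\dvol\right)\right].
\]
This class vanishes exactly when $\ind D=0$.
\end{thmmain}

Here is the idea. A local cochain with $r$ inputs is a functional on the forms on $M^r$ that sees only their derivatives along the diagonal. For $r\geq2$, transposing two coordinates multiplies it by $-1$. Near the diagonal, the transposition is joined to the identity by a homotopy that fixes the diagonal pointwise, and such a homotopy preserves locality. So $1$ and $-1$ are chain homotopic on the local cochains with $r$ inputs, and these form a contractible complex.

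Several ingredients are borrowed. Detecting the class by evaluation on a constant function is Rabinovich's idea, and Lemma \ref{lem:tadpole} is his tadpole computation, redone in an eigenbasis. The cancellation in Lemma \ref{lem:MS} is due to McKean and Singer \cite{MS}. Treating cochains as distributions supported on the diagonal goes back to Gelfand and Fuks \cite{GF}; see \cite{Wil} for the relation to local cochains. Our homotopy operator is of the kind used in the relative Poincar\'e lemma. For an operator of this kind near the diagonal of $M\times M$, see \cite[\S3.2.2]{CMPSZ}, and for global homotopies on a different complex of multidifferential operators, see \cite{DESW}. What we add is the use of the exchange homotopy to contract the obstruction complex, which we have not seen elsewhere.

We take definitions and normalizations from \cite{Rab}, but none of its results. From quantum field theory we quote Costello's general construction of $\Obstr$ as a local cocycle (Theorem \ref{thm:costello}). This is needed to state the Main Theorem, and \cite{Rab} quotes it too. The other inputs are the eigenfunction expansion of the heat kernel and textbook facts about differential forms. The results of \cite{Rab} on equivariant observables and on $\mathfrak g\otimes\Omega^\bullet_M$ are separate from its Main Theorem, and we do not treat them.

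\subsection{Plan of the Paper}
Sections \ref{sec:dirac} and \ref{sec:fermion} describe the Dirac operator and the field theory. Section \ref{sec:main} proves the two results above. The appendix recalls the definition of $\Obstr$.

\subsection{Notation and Conventions}
\begin{itemize}
\item Coefficients are real. As in \cite{Rab}, $M$ is closed and connected.
\item Twisted $n$-forms are densities, and $\dvol$ is the Riemannian density. An orientation, if there is one, identifies $\Omega^\bullet_{M,tw}$ with $\Omega^\bullet_M$.
\item The shift $E[k]$ of a complex has $E[k]^i=E^{i+k}$ and differential $(-1)^kd$.
\item The Chevalley--Eilenberg differential is $d_\sL$, and $F^{(r)}$ is the component of $F$ with $r$ inputs from $\sL$.
\item With $p_i:M^r\to M$ the projections, $\alpha_1\boxtimes\dots\boxtimes\alpha_r=p_1^*\alpha_1\wedge\dots\wedge p_r^*\alpha_r$. The \emph{diagonal} of $M^r$ is the set of points $(x,\dots,x)$.
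\end{itemize}

\section{Dirac Operators and Their Heat Kernels}\label{sec:dirac}
Let $V=V^+\oplus V^-$ be an orthogonal sum of metric vector bundles on $M$. Let $\sV$ denote its smooth sections, and let $\Gamma$ act by $\pm1$ on $V^\pm$. A \textbf{Dirac operator} is a first-order differential operator $D$ on $\sV$ such that $D\Gamma=-\Gamma D$ and $D^2$ has principal symbol $|\xi|^2$. One-forms act on $V$ by the Clifford multiplication determined by $c(df)=[D,f]$. We assume that $D$ is formally self-adjoint, so that
\[
\ind D=\dim\ker D|_{\sV^+}-\dim\ker D|_{\sV^-}.
\]

The space $L^2(M,V)$ has an orthonormal basis of smooth sections $\phi_j$ with $D^2\phi_j=\lambda_j\phi_j$. The eigenvalues are nonnegative and have finite multiplicity. For $t>0$ the kernel of $e^{-tD^2}$ is $k_t=\sum_je^{-t\lambda_j}\phi_j\otimes\phi_j$, with convergence in $C^\infty$ \cite[Chapter 2]{BGV}. Since $D^2$ commutes with $\Gamma$, we may choose the basis so that $\Gamma\phi_j=\varepsilon_j\phi_j$ with $\varepsilon_j=\pm1$. We write $\Str A=\operatorname{Tr}(\Gamma A)$.

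\begin{lemma}[McKean--Singer]\label{lem:MS}
For every $t>0$,
\[
\int_M\Str k_t(x,x)\,\dvol=\sum_j\varepsilon_je^{-t\lambda_j}=\ind D .
\]
\end{lemma}
\begin{proof}
Integrating the series for $k_t$ gives the first equality. For $\lambda>0$, the operator $D$ is an odd automorphism of the $\lambda$-eigenspace of $D^2$, so the signs $\varepsilon_j$ on that eigenspace add up to zero. On $\ker D^2=\ker D$ they add up to $\ind D$.
\end{proof}

\section{The Free Fermion and the Axial Action}\label{sec:fermion}
We recall the model from \cite[\S3]{Rab}. The fields of the \textbf{massless free fermion} are $\sS=\sV\oplus\sV[-1]$, all odd for an additional $\Z/2$-grading. For a section $\phi$ of $V$, write $\phi$ for its copy in degree $0$ and $\phi'$ for its copy in degree $1$. The nonzero components of the pairing, the differential and the gauge fixing are
\[
\ip{\phi,\psi'}=\ip{\psi',\phi}=\int_M(\phi,\psi)\,\dvol,\qquad
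Q\phi=(D\Gamma\phi)',\qquad Q^{GF}\phi'=\Gamma D\phi .
\]
Thus $[Q,Q^{GF}]$ is $D^2$ on each summand. The \textbf{axial action} of $\sL=\Omega^\bullet_M$ has nonzero components
\begin{equation}\label{eq:action}
[f,\phi]=f\Gamma\phi,\qquad[f,\phi']=-(f\Gamma\phi)',\qquad[A,\phi]=(c(A)\phi)',
\end{equation}
where $f$ is a function and $A$ is a one-form. It is recorded by the interaction
\[
I(X,\varphi)=\tfrac12\ip{\varphi,[X,\varphi]},\qquad X\in\sL[1],\quad\varphi\in\sS .
\]

The \textbf{BV heat kernel} $K_t=\sum a\otimes b\in\sS\otimes\sS$ is defined by the condition $-\sum(-1)^{|a|}a\,\ip{b,\varphi}=e^{-tD^2}\varphi$, in which we have written out the Koszul sign. Testing on $\varphi=\phi_j$ and $\varphi=\phi_j'$ gives
\begin{equation}\label{eq:K}
K_t=\sum_je^{-t\lambda_j}\left(\phi_j'\otimes\phi_j-\phi_j\otimes\phi_j'\right).
\end{equation}
The \textbf{BV Laplacian} is $\Delta_t=-\partial_{K_t}$, where $\partial_{K_t}$ is the second-order operator that contracts two $\sS$-inputs of a functional with $K_t$. Contraction is normalized as in \cite[\S6.2]{Rab}, so that for a function $f$,
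\begin{equation}\label{eq:Delta}
(\Delta_tI)(f)=-\sum\ip{a,[f,b]} .
\end{equation}

\section{The Obstruction Complex and the Class of the Obstruction}\label{sec:main}

\subsection{Local Cochains}
Let $U\subset M$ be open. By definition,
\[
\Cloc(\sL)(U)=\prod_{r\geq1}C_r(U),
\]
where $C_r(U)$ consists of the graded symmetric $r$-linear functionals on $\Omega^\bullet_c(U)[1]$ that are integrals of density-valued multidifferential operators. Since $\sL$ is abelian, each $C_r$ is a subcomplex.

We restate this definition on $U^r$. Call a linear map $\ell$ from forms on $U^r$ to densities on $U$ a \textbf{Lagrangian} if it is locally a finite sum
\begin{equation}\label{eq:lagrangian}
\ell(\omega)(x)=\sum_{\nu,J}a_{\nu,J}(x)\,(\partial^\nu\omega_J)(x,\dots,x)\,\dvol
\end{equation}
with smooth coefficients. Here the $\omega_J$ are the components of $\omega$ in product coordinates. The density-valued multidifferential operators are exactly the maps $(\alpha_1,\dots,\alpha_r)\mapsto\ell(\alpha_1\boxtimes\dots\boxtimes\alpha_r)$. External products span a dense subspace of $\Omega_c^\bullet(U^r)$, so we may regard an element of $C_r(U)$ as a \textbf{local functional} $F(\omega)=\int_U\ell(\omega)$ on $\Omega_c^\bullet(U^r)$.

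The external product carries the tensor product differential to $d$, and the graded permutation of factors to pullback by permutations of $U^r$. The usual isomorphism $(E[1])^{\otimes r}\cong E^{\otimes r}[r]$ twists the action of the symmetric group $S_r$ by the sign character. Therefore $C_r(U)$ is the space of local functionals satisfying
\begin{equation}\label{eq:sign}
F\circ\sigma^*=\sgn(\sigma)\,F\qquad(\sigma\in S_r).
\end{equation}
If $F$ is a functional on $p$-forms, then it has degree $r-p$, and
\begin{equation}\label{eq:differential}
d_\sL F=(-1)^{p+1}F\circ d .
\end{equation}
The operator $\Alt F=\frac1{r!}\sum_\sigma\sgn(\sigma)\,F\circ\sigma^*$ projects the space of all local functionals onto $C_r(U)$, and it commutes with precomposition by $d$.

By a \textbf{test form} we mean a form defined near the diagonal of $U^r$ whose support meets the diagonal in a compact set. Multiplying by a cutoff shows that a test form agrees near the diagonal with an element of $\Omega^\bullet_c(U^r)$. So local functionals are defined on test forms, and \eqref{eq:sign} and \eqref{eq:differential} hold there too.

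\subsection{The Main Results}

\begin{proposition}\label{prop:complex}
\leavevmode
\begin{enumerate}
\item The map $\Phi$ is an isomorphism of complexes of sheaves $\Omega^\bullet_{M,tw}[n-1]\to C_1$.
\item For $r\geq2$ there is a map of sheaves $\eta:C_r\to C_r$ of degree $-1$ with $d_\sL\eta+\eta\,d_\sL=\mathrm{id}$.
\end{enumerate}
Consequently $\Phi:\Omega^\bullet_{M,tw}[n-1]\to\Cloc(\sL)$ is a homotopy equivalence. In particular, it is a quasi-isomorphism on stalks and on sections over every open set.
\end{proposition}

\begin{theorem}\label{thm:main}
Let $\mu$ be any smooth density on $M$ with $\int_M\mu=\ind D$. Then
\[
[\Obstr]=\left[\Phi\left((-1)^{n+1}2\mu\right)\right]\quad\text{in }H^1(\Cloc(\sL)(M)),
\]
and this class is zero if and only if $\ind D=0$. In particular, one may take $\mu=\frac{\ind D}{\vol(M)}\dvol$, or $\mu=\Str k_t(x,x)\,\dvol$ for any $t>0$.
\end{theorem}

\begin{proof}[Proof of Proposition \ref{prop:complex}]
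(1) Integration by parts writes each element of $C_1(U)$ as $\beta\mapsto\int_U\alpha\wedge\beta$ for a unique twisted form $\alpha$. (Apply the formal transpose of $\ell$ to the function $1$.) So $\Phi$ is bijective. By \eqref{eq:Phi}, \eqref{eq:differential} and Stokes' theorem,
\begin{equation}\label{eq:chain}
(d_\sL\Phi(\alpha))(\beta)=(-1)^{n-1}\int_U\alpha\wedge d\beta=(-1)^{n-1}\Phi(d\alpha)(\beta),
\end{equation}
so $\Phi$ is a cochain map.

(2) Suppose that the distance between $x_1,x_2\in M$ is less than the injectivity radius, and let $\gamma:[0,1]\to M$ be the minimizing geodesic from $x_1$ to $x_2$. The formula
\[
h_s(x_1,\dots,x_r)=\bigl(\gamma(s),\gamma(1-s),x_3,\dots,x_r\bigr),\qquad 0\leq s\leq1,
\]
defines a smooth homotopy $h$ on a neighborhood of the diagonal. It runs from the identity to the transposition $\tau$ of the first two coordinates, and \emph{every $h_s$ fixes the diagonal pointwise}. Put
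\[
T\omega=\int_0^1\iota_{\partial_s}h^*\omega\;ds .
\]
Since $[0,1]$ is compact, each neighborhood of a diagonal point contains a smaller one that stays inside it throughout the homotopy. Hence $T$ takes test forms to test forms. The homotopy formula \cite[\S4]{BT} says that, near the diagonal,
\begin{equation}\label{eq:homotopy}
\tau^*\omega-\omega=dT\omega+Td\omega .
\end{equation}

We check that $F\circ T$ is local whenever $F$ is. In product coordinates near a diagonal point, each component of $T\omega$ at $y$ is a finite sum of integrals $\int_0^1b(s,y)\,\omega_J(h_s(y))\,ds$, where $b$ is smooth and independent of $\omega$. By the chain rule, each derivative of such a component is a finite sum of integrals
\[
\int_0^1\tilde b(s,y)\,(\partial^\nu\omega_J)(h_s(y))\,ds
\]
with coefficients $\tilde b$ of the same kind. At $y=(x,\dots,x)$ we have $h_s(y)=y$, so the last integral equals
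\[
\left(\int_0^1\tilde b(s,x,\dots,x)\,ds\right)(\partial^\nu\omega_J)(x,\dots,x).
\]
Thus $\ell\circ T$ has the form \eqref{eq:lagrangian} whenever $\ell$ does.

Now let $F\in C_r(U)$ be a functional on $p$-forms, and define
\[
\eta F=\frac{(-1)^{p+1}}2\Alt(F\circ T)\in C_r(U).
\]
This is a functional on $(p+1)$-forms, and its construction commutes with restriction to smaller open sets. Applying \eqref{eq:differential}, \eqref{eq:homotopy} and \eqref{eq:sign} in turn gives
\[
d_\sL\eta F+\eta\,d_\sL F
=-\tfrac12\Alt\bigl(F\circ(Td+dT)\bigr)
=-\tfrac12\Alt\bigl(F\circ\tau^*-F\bigr)=F .
\]

Finally, $\eta$ contracts $\prod_{r\geq2}C_r$ factor by factor. Together with (1), this gives the last assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Each $\Obstr^{(r)}$ is a cocycle of degree $1$ in $C_r(M)$. By Proposition \ref{prop:complex}, we have $\Obstr^{(r)}=d_\sL\,\eta\,\Obstr^{(r)}$ for $r\geq2$, and $\Obstr^{(1)}=\Phi(\alpha)$ for a density $\alpha$. Lemma \ref{lem:tadpole} below gives
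\[
(-1)^n\int_M\alpha=\Obstr^{(1)}(1)=-2\ind D .
\]
So $\alpha-(-1)^{n+1}2\mu$ has integral zero. On a closed connected manifold, a density with integral zero is $d\beta$ for some twisted $(n-1)$-form $\beta$ \cite[\S7]{BT}. Using \eqref{eq:chain}, we obtain
\begin{equation}\label{eq:counterterm}
\Obstr-\Phi\left((-1)^{n+1}2\mu\right)
=d_\sL\Bigl((-1)^{n-1}\Phi(\beta)+\sum_{r\geq2}\eta\,\Obstr^{(r)}\Bigr).
\end{equation}
This proves the equality of classes. The density $\Str k_t(x,x)\,\dvol$ is an admissible $\mu$ by Lemma \ref{lem:MS}.

If $\ind D=0$, take $\mu=0$ to see that the class vanishes. Conversely, if $\Obstr=d_\sL G$, then $-2\ind D=\Obstr^{(1)}(1)=G^{(1)}(d1)=0$.
\end{proof}

\begin{remark}
The local counterterm in \eqref{eq:counterterm} may involve forms of degree at least two, although these act trivially on $\sS$. For instance, on an oriented surface the cocycle $(f,A)\mapsto\int f\,dA$ is, up to sign, the coboundary of $(f,B)\mapsto\int fB$, where $B$ is a two-form.
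\end{remark}

\subsection{The Value of the Obstruction on a Constant}

\begin{lemma}\label{lem:tadpole}
We have $\Obstr^{(1)}(1)=-2\ind D$.
\end{lemma}
\begin{proof}
The only Feynman tree with one $\sL$-leg is the vertex $I$ itself. So the one-input part of formula \eqref{eq:obstr} of the appendix is
\[
\Obstr[t]^{(1)}=\Delta_tI+d_\sL I_{wh}[t]^{(1)} .
\]
The second term vanishes on the constant function $1$, because $d1=0$. By \eqref{eq:action}, \eqref{eq:K}, \eqref{eq:Delta} and Lemma \ref{lem:MS}, the first term gives
\[
(\Delta_tI)(1)=-\sum_je^{-t\lambda_j}\Bigl(\ip{\phi_j',[1,\phi_j]}-\ip{\phi_j,[1,\phi_j']}\Bigr)
=-2\sum_j\varepsilon_je^{-t\lambda_j}=-2\ind D .
\]
Now let $t\to0$.
\end{proof}

\appendix
\section{Background on the Obstruction Cocycle}
The bracket $\{\cdot,\cdot\}_t$ on functionals of $\sL[1]\oplus\sS$ is
\[
\{F,G\}_t=\Delta_t(FG)-(\Delta_tF)G-(-1)^{|F|}F\Delta_tG .
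\]
The propagator $P(\epsilon,t)\in\sS\otimes\sS$ is the kernel of $Q^{GF}\int_\epsilon^te^{-sD^2}ds$. Renormalization group flow is the operator
\[
W(P,F)=\hbar\log\bigl(e^{\hbar\partial_P}e^{F/\hbar}\bigr),
\]
which is a sum over connected graphs with vertices labelled by $F$ and edges labelled by $P$. That \eqref{eq:action} is an action is expressed by the classical master equation $(Q+d_\sL)I+\frac12\{I,I\}=0$, where $\{\cdot,\cdot\}$ is the $t\to0$ limit of the bracket on local functionals.

The following holds for any local solution $I$ of the classical master equation. See \cite[Chapter 2, and Chapter 5, Lemma 9.4.1 and Corollary 11.1.2]{Cos}, and \cite{CG} and \cite[Chapter 7]{Gwi} for background fields.

\begin{theorem}[Costello]\label{thm:costello}
There are local counterterms $I^{CT}(\epsilon)$, divisible by $\hbar$ and obtained by subtracting the singular parts of graph weights, such that
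\[
I[t]=\lim_{\epsilon\to0}W\bigl(P(\epsilon,t),I-I^{CT}(\epsilon)\bigr)
\]
exists. The functional
\[
(Q+d_\sL)I[t]+\tfrac12\{I[t],I[t]\}_t+\hbar\Delta_tI[t]
\]
vanishes modulo $\hbar$. If $\Obstr[t]$ denotes its coefficient of $\hbar$, then $\Obstr=\lim_{t\to0}\Obstr[t]$ exists componentwise, is local of degree $1$, and is closed under $Q+d_\sL+\{I,\cdot\}$.
\end{theorem}

In our case each vertex has two $\sS$-legs and one $\sL$-leg, and edges join only $\sS$-legs. A connected graph is therefore a path or a cycle. A path has order $\hbar^0$ and two free $\sS$-legs. A cycle has order $\hbar$ and no free $\sS$-legs, so its counterterm depends on $\sL$ alone and cannot occur inside a larger graph. Thus
\[
I[t]=I_{tr}[t]+\hbar I_{wh}[t],
\]
where the tree part $I_{tr}[t]$ is quadratic in $\sS$ and the wheel part $I_{wh}[t]$ is independent of $\sS$. The operators $Q$ and $\Delta_t$ annihilate $I_{wh}[t]$, and its bracket with any functional is zero. Hence, as in \cite[Lemma 7.5.4]{Gwi},
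\begin{equation}\label{eq:obstr}
\Obstr[t]=\Delta_tI_{tr}[t]+d_\sL I_{wh}[t],
\end{equation}
and there are no terms of higher order in $\hbar$. The right side depends on $\sL$ alone and has no constant term. So $\Obstr$ is a cocycle of degree $1$ in $\Cloc(\sL)(M)$.

\begin{remark}
In Theorem \ref{thm:main} one may replace $\Obstr$ by $\Obstr[t]$, because $\Obstr[t]$ does not depend on $t$. This was observed in \cite[\S4]{Rab}. We have not used it, but it has a short proof. Put $\delta_t=Q+d_\sL+\hbar\Delta_t$, so that
\[
\delta_te^{I[t]/\hbar}=\Obstr[t]\,e^{I[t]/\hbar}.
\]
The operator $e^{\hbar\partial_{P(t,t')}}$ takes $e^{I[t]/\hbar}$ to $e^{I[t']/\hbar}$ and commutes with multiplication by functionals of $\sL$. It also intertwines $\delta_t$ with $\delta_{t'}$, by the heat equation in the form $[Q,\partial_{P(t,t')}]=\Delta_t-\Delta_{t'}$ \cite[Chapter 5, \S9]{Cos}. Applying it to both sides gives $\Obstr[t']=\Obstr[t]$.
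\end{remark}

\end{document}
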